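\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title{A Parity Proof of the Upper Bound on the Proportional Choice Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a proportional coloring from lists of size $k$, a color that lies in $\mu$ lists must be used $\lfloor \mu/k\rfloor$ or $\lceil \mu/k\rceil$ times. The least $k$ for which a graph $G$ always has such a coloring is its proportional choice number $\chi_{pc}(G)$. Grace and Mudrock recently proved that $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$ whenever $G$ has an edge, where $\Delta(G)$ is the maximum degree and $\col(G)$ is the coloring number. Their proof depends on the Aharoni--Berger theorem on matroids and simplicial complexes and on three further results about homotopy connectivity. We give a short proof that depends on no outside result. It consists of one elimination lemma for polynomials over $\F_2$ and a parity count.
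\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple, and terms that we do not define can be found in West~\cite{W01}. We write $\N$ for the set of positive integers, $[n]$ for $\{1,\ldots,n\}$, and $\F_2$ for the field with two elements. We abbreviate $S\setminus\{i\}$ to $S-i$. For a graph $G$, the set of neighbors of a vertex $v$ is $N_G(v)$, the subgraph induced by a set $X$ is $G[X]$, and the maximum degree is $\Delta(G)$. The \emph{coloring number} $\col(G)$ is one more than the largest minimum degree of a nonempty subgraph of $G$. The $n$-vertex path is $P_n$.

\subsection{Equitable Coloring and Proportional Choosability}

An equitable coloring is a proper coloring whose classes are as nearly equal in size as possible; the notion goes back to Erd\H{o}s~\cite{E64} and Meyer~\cite{M73}. In list coloring, due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ER80}, each vertex has its own set of allowed colors. Kostochka, Pelsmajer, and West~\cite{KP03} combined the two ideas by bounding the class sizes of a list coloring from above. In 2019, Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19} proposed the following version, which bounds them from both sides.

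A \emph{$k$-assignment} $L$ for $G$ gives each vertex $v$ a set $L(v)$ of $k$ colors. Let $\mathcal{L}$ be the union of these sets, and let $\mu(c)$ be the number of vertices $v$ with $c\in L(v)$. A \emph{proportional $L$-coloring} is a proper coloring of $G$ that gives each $v$ a color from $L(v)$ and uses each $c\in\mathcal{L}$ either $\lfloor\mu(c)/k\rfloor$ or $\lceil\mu(c)/k\rceil$ times. If one exists for every $k$-assignment, then $G$ is \emph{proportionally $k$-choosable}. The least such $k\in\N$ is the \emph{proportional choice number} $\chi_{pc}(G)$. The case $k=2$ is fully understood.

\begin{thm}[\cite{KM20}]\label{thm: two}
The proportionally $2$-choosable graphs are exactly the disjoint unions of paths in which no component has more than five vertices and at most one component has more than two.
\end{thm}

\subsection{Focus of the Paper}

Our subject is the following bound. Mudrock~\cite{M26} conjectured it and showed that the disjoint union of $a+b-1$ copies of $K_{a,b}$ attains it. Grace and Mudrock then proved it.

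\begin{thm}[\cite{GM26}]\label{thm: main}
If $G$ has an edge, then $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$.
\end{thm}

The proof in~\cite{GM26} applies a theorem of Aharoni and Berger~\cite{AB06} on the intersection of a matroid and a simplicial complex. Checking its hypothesis takes three more topological results: Meshulam's recursion for independence complexes~\cite{Me03}, a connectivity bound for skeleta, and a connectivity bound for joins. We prove Theorem~\ref{thm: main} without these four results, and without matroids or continuous maps. The main simplification is Lemma~\ref{lem: eliminate}, in which a single elimination step handles the degrees, the limits on class sizes, and all of the colors at once. A parity count then produces the coloring.

Several of the ideas are borrowed. From~\cite{GM26} we take the plan of verifying a Hall-type condition on vertex--color pairs, and the idea of padding with isolated vertices and a spare color. Our operator $D$ is the simplicial boundary map modulo $2$, although we use no facts about homology. Removing the neighbors of one vertex in turn is a device of Engstr\"om~\cite[Section~3]{En11} and of Dao and Schweig~\cite[Section~3]{DS13}. What we add is to carry quotas along and to continue the removal through a whole color, which makes skeleta and joins unnecessary. The count in Lemma~\ref{lem: transversal} is the known modulo $2$ argument for the topological Hall theorem of Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{Me01}; see~\cite[Proposition~2.6]{DG19} and~\cite[Lemma~3.1]{CL25}. We give every step in full.

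Section~\ref{prelim} sets up the polynomials and proves the elimination lemma. Section~\ref{main} carries out the count and deduces Theorem~\ref{thm: main}.

\section{Polynomial Preliminaries}\label{prelim}

Fix $k\in\N$ and a nonempty graph $H$ with $\Delta(H)+\col(H)-1\leq k$. Suppose each vertex of $H$ has a \emph{type}, drawn from a finite set, and that \emph{adjacent vertices have the same type}. For $X\subseteq V(H)$, let $X_c$ be the set of vertices of type $c$ in $X$. In the application, the vertices of $H$ will be vertex--color pairs and the types will be colors.

\subsection{A Derivative Modulo 2}

Regard the vertices of $H$ as variables over $\F_2$, and identify a set $I\subseteq V(H)$ with the monomial $\prod_{u\in I}u$. All of our polynomials are sums of such monomials. Let $D$ be the sum of all the partial derivatives, that is, the linear map given by
\[
DI=\sum_{u\in I}(I-u).
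\]
Then $D(Df)=0$ for all $f$, since two elements can be deleted from a set in two orders. Also, $D(ya)=a+yDa$ whenever the polynomial $a$ does not involve the vertex $y$.

\begin{obs}\label{obs: split}
Suppose $f=ya+b$, where $a$ and $b$ do not involve $y$. If $Df=0$, then $Da=0$ and $f=D(yb)$.
\end{obs}

\begin{proof}
From $0=Df=yDa+(a+Db)$ we get $Da=0$ and $a=Db$. Hence $D(yb)=b+ya=f$.
\end{proof}

\subsection{Quotas and Elimination}

A \emph{quota} $m$ assigns a nonnegative integer $m_c$ to each type $c$. For $X\subseteq V(H)$, let $A_j(X,m)$ be the span of the independent $j$-subsets of $X$ that have at most $m_c$ vertices of each type $c$. In particular, $A_{-1}(X,m)=\{0\}$. Note that $D$ maps $A_{j+1}(X,m)$ into $A_j(X,m)$. Call the pair $(X,m)$ \emph{ample} if, for every type $c$,
\begin{equation}\label{eq: ample}
|X_c|>k(m_c-1)\qquad\text{or}\qquad H[X_c]\text{ has an isolated vertex.}
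\end{equation}

\begin{lem}\label{lem: eliminate}
Suppose $(X,m)$ is ample and $-1\leq j<\sum_c m_c$. If $f\in A_j(X,m)$ and $Df=0$, then $f=Dg$ for some $g\in A_{j+1}(X,m)$.
\end{lem}

\begin{proof}
We use induction on $j$. When $j=-1$, take $g=0$. Now let $j\geq0$, and choose a type $c$ with $m_c\geq1$. By~\eqref{eq: ample}, $X_c$ is nonempty. Let $x$ have minimum degree in $H[X_c]$, and list the other vertices of $X_c$ as $y_1,\ldots,y_r$, with the neighbors of $x$ first.

Replacing $f$ by $f+Dg$ with $g\in A_{j+1}(X,m)$ affects neither the hypotheses nor the conclusion. We use such replacements to eliminate $y_1,\ldots,y_r$ from $f$ in turn. Suppose $f$ involves none of $y_1,\ldots,y_{i-1}$, and write $f=y_ia+b$, where $a$ and $b$ do not involve $y_i$. Let
\[
X'=X\setminus\bigl(\{y_1,\ldots,y_i\}\cup N_H(y_i)\bigr),
\]
and obtain $m'$ from $m$ by lowering $m_c$ by one. Then $a\in A_{j-1}(X',m')$, and $Da=0$ by Observation~\ref{obs: split}.

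We claim that $(X',m')$ is ample. Only type $c$ has changed. If $y_i$ is not adjacent to $x$, then $x$ lies in $X'$ and none of its neighbors do, so $x$ is isolated in $H[X'_c]$. If $y_i$ is adjacent to $x$, then $H[X_c]$ has no isolated vertex, so $|X_c|>k(m_c-1)$. Moreover, $i$ is at most the degree of $x$ in $H[X_c]$, which is at most $\col(H)-1$. So we removed at most $i+\Delta(H)\leq k$ vertices, and $|X'_c|>k(m'_c-1)$. This proves the claim.

By the induction hypothesis, $a=Dw$ for some $w\in A_j(X',m')$. Then $y_iw\in A_{j+1}(X,m)$, and
\[
f+D(y_iw)=(y_ia+b)+(w+y_ia)=b+w
\]
involves none of $y_1,\ldots,y_i$. This completes the elimination step.

After $r$ steps we have $f=xa+b$, where $a$ and $b$ involve no vertex of type $c$. Since $m_c\geq1$ and all neighbors of $x$ have type $c$, we have $xb\in A_{j+1}(X,m)$. By Observation~\ref{obs: split}, $f=D(xb)$.
\end{proof}

\section{Proving Theorem~\ref{thm: main}}\label{main}

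We first find an independent transversal that obeys an upper bound on each type. Let $H$ and $k$ be as in Section~\ref{prelim}.

\begin{lem}\label{lem: transversal}
Suppose $V=V(H)$ is partitioned into blocks $B_1,\ldots,B_n$ of size $k$. Then some independent set of $H$ has exactly one vertex in each block and at most $\lceil |V_c|/k\rceil$ vertices of each type $c$.
\end{lem}

\begin{proof}
For $S\subseteq[n]$, let $X^S=\bigcup_{i\in S}B_i$ and $m^S_c=\lceil|X^S_c|/k\rceil$, and write $A_j(S)$ for $A_j(X^S,m^S)$. The pair $(X^S,m^S)$ is ample, $\sum_c m^S_c\geq|X^S|/k=|S|$, and $A_j(S-i)\subseteq A_j(S)$ for $i\in S$.

By induction on $|S|$, we choose $f_S\in A_{|S|}(S)$ so that $f_\emptyset=1$ and
\begin{equation}\label{eq: family}
Df_S=\sum_{i\in S}f_{S-i}.
\end{equation}
For nonempty $S$, the right side lies in $A_{|S|-1}(S)$. Applying $D$ to it gives $\sum_{i\in S}\sum_{l\in S-i}f_{S-i-l}$, which is $0$ because every term occurs twice. So Lemma~\ref{lem: eliminate} supplies $f_S$.

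Call a subset of $X^S$ an \emph{$S$-transversal} if it has exactly one vertex in $B_i$ for each $i\in S$. Let $\tau_S(f)\in\F_2$ be the parity of the number of monomials of $f$ that are $S$-transversals; this is linear in $f$. Fix $i\in S$ and a set $I\subseteq X^S$ of size $|S|$, and count the vertices $u\in I$ for which $I-u$ is an $(S-i)$-transversal. If $I$ is an $S$-transversal, there is exactly one. Otherwise, either there are none, or $I$ is an $(S-i)$-transversal together with a second vertex from one of its blocks, and then there are exactly two. Thus $\tau_S(I)=\tau_{S-i}(DI)$, and~\eqref{eq: family} gives
\[
\tau_S(f_S)=\tau_{S-i}(Df_S)=\sum_{l\in S}\tau_{S-i}(f_{S-l})=\tau_{S-i}(f_{S-i}).
\]
The last equality holds because, for $l\neq i$, the polynomial $f_{S-l}$ involves no vertex of $B_l$.

It follows that $\tau_{[n]}(f_{[n]})=\tau_\emptyset(1)=1$. So some monomial of $f_{[n]}$ is an $[n]$-transversal, and it is the required set since $f_{[n]}\in A_n([n])$.
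\end{proof}

One extra block per color now turns these upper bounds into two-sided bounds.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $k=\Delta(G)+\col(G)-1\geq 2$, and let $L$ be a $k$-assignment for $G$. For $c\in\mathcal{L}$, write $\mu(c)=kq_c+r_c$ with $0\leq r_c<k$. Build a graph $H$ as follows. Each $v\in V(G)$ contributes the block $\{(v,c):c\in L(v)\}$, where $(v,c)$ has type $c$, and we join $(u,c)$ to $(v,c)$ whenever $uv\in E(G)$. Each $c\in\mathcal{L}$ contributes a block $Z_c$ of $k$ new isolated vertices, of which $k-r_c$ have type $c$ and $r_c$ have a spare type $*\notin\mathcal{L}$. Every component of $H$ is isomorphic to a subgraph of $G$, so $\Delta(H)+\col(H)-1\leq k$. Let $T$ be the independent set given by Lemma~\ref{lem: transversal}.

There are $k(q_c+1)$ vertices of each type $c\in\mathcal{L}$. Since $k$ divides $|V(H)|$, it also divides the number of vertices of type $*$. So the upper bounds in Lemma~\ref{lem: transversal} add up to $|V(H)|/k=|T|$, and all of them are attained. In particular, $T$ has exactly $q_c+1$ vertices of each type $c\in\mathcal{L}$.

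Give each $v\in V(G)$ the color $c$ for which $(v,c)\in T$. This coloring is proper because $T$ is independent. It uses $c$ exactly $q_c$ times if the vertex of $T$ in $Z_c$ has type $c$, and exactly $q_c+1$ times if that vertex has type $*$. The second case requires $r_c>0$, and then $q_c+1=\lceil\mu(c)/k\rceil$. Hence the coloring is a proportional $L$-coloring.
\end{proof}

As in~\cite{GM26}, the value for long paths follows at once.

\begin{cor}[\cite{GM26}]\label{cor: paths}
If $n\geq6$, then $\chi_{pc}(P_n)=3$.
\end{cor}

\begin{proof}
Theorem~\ref{thm: main} gives $\chi_{pc}(P_n)\leq 2+2-1$. The value $1$ is excluded because $P_n$ has an edge, and the value $2$ is excluded by Theorem~\ref{thm: two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB06} R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

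\bibitem{AH00} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{CL25} M. Cho, S. Lee, and F. Meunier, Colorful circuits and colorful topes in oriented matroids, arXiv:2509.13718, 2025.

\bibitem{DS13} H. Dao and J. Schweig, Projective dimension, graph domination parameters, and independence complex homology, \emph{J. Combin. Theory Ser. A} 120 (2013), 453--469.

\bibitem{DG19} J. A. De Loera, X. Goaoc, F. Meunier, and N. H. Mustafa, The discrete yet ubiquitous theorems of Carath\'eodory, Helly, Sperner, Tucker, and Tverberg, \emph{Bull. Amer. Math. Soc.} 56 (2019), 415--511.

\bibitem{En11} A. Engstr\"om, A local criterion for Tverberg graphs, \emph{Combinatorica} 31 (2011), 321--332.

\bibitem{E64} P. Erd\H{o}s, Problem 9, in \emph{Theory of Graphs and Its Applications} (M. Fiedler, ed.), Publ. House Czechoslovak Acad. Sci., Prague, 1964, 159.

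\bibitem{ER80} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{GM26} K. Grace and J. A. Mudrock, An upper bound on the proportional choice number of a graph, arXiv:2611.24740, 2026.

\bibitem{KM19} H. Kaul, J. A. Mudrock, M. J. Pelsmajer, and B. Reiniger, Proportional choosability: a new list analogue of equitable coloring, \emph{Discrete Math.} 342 (2019), 2371--2383.

\bibitem{KM20} H. Kaul, J. A. Mudrock, M. J. Pelsmajer, and B. Reiniger, A simple characterization of proportionally $2$-choosable graphs, \emph{Graphs Combin.} 36 (2020), 679--687.

\bibitem{KP03} A. V. Kostochka, M. J. Pelsmajer, and D. B. West, A list analogue of equitable coloring, \emph{J. Graph Theory} 44 (2003), 166--177.

\bibitem{Me01} R. Meshulam, The clique complex and hypergraph matching, \emph{Combinatorica} 21 (2001), 89--94.

\bibitem{Me03} R. Meshulam, Domination numbers and homology, \emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

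\bibitem{M73} W. Meyer, Equitable coloring, \emph{Amer. Math. Monthly} 80 (1973), 920--922.

\bibitem{M26} J. A. Mudrock, Improved bounds on proportional choice numbers, arXiv:2610.33914, 2026.

\bibitem{V76} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{W01} D. B. West, \emph{Introduction to Graph Theory}, 2nd ed., Prentice Hall, Upper Saddle River, NJ, 2001.

\end{thebibliography}

\end{document}
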